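\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\KK}{{K\times K}}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Quantization of Tian's invariant on group compactifications]
{A short proof of the quantization of Tian's $\alpha^{K\times K}$-invariant
on group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhu proved that on a polarized compactification of a connected complex
reductive group $G=K^{\mathbb C}$, Tian's $\alpha^{\KK}_{m,1}$-invariant equals
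the $\alpha^{\KK}$-invariant for all sufficiently divisible $m$. We give a short
elementary proof. It extends a convexity argument of Donaldson to show that
finitely many semi-invariant sections bound all invariant K\"ahler potentials
from below. We also recover the value of the invariant and the toric criterion
of Li and Zhu for $k\ge2$, and we show that the divisibility condition cannot be
removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a compact complex manifold $M$ of dimension
$n\geq1$, and let a compact group $\hat K$ act on $(M,L)$. Fix a
$\hat K$-invariant Hermitian metric $h$ on $L$ with positive curvature $\omega$.
Thus $\omega=-\ddbar\log|s|^2$ for a local holomorphic frame $s$, where
$|\cdot|$ denotes the norm given by $h$ on $L$ and its powers. A \emph{K\"ahler
potential} is a smooth function $\varphi$ with $\omega+\ddbar\varphi>0$. Tian's
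invariant \cite{T87} is
\[
\alpha^{\hat K}(M,L)=\sup\Big\{\alpha\ \Big|\
\sup_\varphi\int_Me^{-\alpha(\varphi-\sup_M\varphi)}\omega^n<\infty\Big\},
\]
where $\varphi$ runs over the $\hat K$-invariant K\"ahler potentials.

For a subspace $\Pi\subseteq H^0(M,L^m)$ with $L^2$-orthonormal basis
$s_1,\dots,s_k$, put
\[
b^\Pi=\sum_{i=1}^k|s_i|^2,\qquad
\alpha^\Pi_{m,k}=\sup\Big\{\alpha\ \Big|\
\int_M(b^\Pi)^{-\alpha/m}\omega^n<\infty\Big\}.
\]
Any other basis of $\Pi$ gives the same exponent. The invariant
$\alpha^{\hat K}_{m,k}(M,L)$ is the infimum of $\alpha^\Pi_{m,k}$ over the
$\hat K$-invariant subspaces $\Pi$ of dimension $k$, with
$\inf\emptyset=+\infty$. The following is the equivariant form of a conjecture
of Tian \cite{T12}.

\begin{conj}\label{conj}
For fixed $k$, the sequence $m\mapsto\alpha^{\hat K}_{m,k}(M,L)$ is eventually
constant.
\end{conj}

For trivial $\hat K$ and $L=K_M^{-1}$, Birkar \cite{Bir} showed that
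$\alpha_{m,1}=\alpha$ for all sufficiently divisible $m$, provided that
$\alpha<1$. On the other hand, Jin \cite{Jin} found an example where
$\alpha_{m,1}$ is not eventually constant. The equivariant $\alpha$-invariant
was computed by Song \cite{Song} on toric Fano manifolds and by Delcroix
\cite{Del} on Fano group compactifications. Jin and Rubinstein \cite{JR} settled
the stabilization problem for toric Fano manifolds.

Now let $G$ be a connected complex reductive group with maximal compact subgroup
$K$. We say that $(M,L)$ is a \emph{polarized compactification of $G$} if
$G\times G$ acts holomorphically on $(M,L)$, and $M$ contains $G$ as a dense
open orbit, with the action $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. The purpose of this
paper is to give a short proof of the main theorem of Li and Zhu
\cite[Theorem 1.3]{LZ}.

\begin{theo}[Li--Zhu]\label{main}
Every polarized compactification $(M,L)$ of $G$ admits an integer $m_0\ge1$ such
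that
\[
\alpha^{\KK}_{m_0l,1}(M,L)=\alpha^{\KK}(M,L)\quad\text{for all }l\in\mathbb N_+.
\]
\end{theo}

The proof in \cite{LZ} computes both sides. It uses the decomposition of
$H^0(M,L^m)$ into irreducible representations, the $KAK$ integration formula,
the asymptotics of the volume form along a toric submanifold, a formula for the
anticanonical divisor, and an analysis of cones along the Weyl walls. It passes
from sections to potentials by a theorem of Demailly \cite[Appendix]{CS}. Later,
Yin \cite{Yin}, following Golota \cite{Gol}, computed the valuative equivariant
$\alpha$-invariant of a polarized spherical variety by Luna--Vust theory. To
deduce Theorem \ref{main} from that formula, one still needs Demailly's theorem
and a reduction from invariant linear systems to invariant lines.

We use none of these tools, and we compare the two sides without computing
either. We find sections $s_1,\dots,s_N\in H^0(M,L^{m_0})$, each spanning an
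invariant line, such that
\begin{equation}\label{key-intro}
\varphi-\sup_M\varphi\ \ge\ \min_j\frac1{m_0}\log|s_j|^2-C
\end{equation}
for every $\KK$-invariant K\"ahler potential $\varphi$. The theorem follows by
integration. Inequality \eqref{key-intro} comes from the fact that a convex
function of one variable lies above its tangent line.

The closest earlier argument is Donaldson's \cite{Don}, for the Mukai--Umemura
threefold and for the symmetric toric manifolds of Batyrev and Selivanova
\cite{BS}. There the symmetry forces a convex function to have its minimum at
the base point, so that one section suffices, and Green's formula bounds the
minimum value. We take both steps from \cite{Don}; they apply essentially
unchanged when $G$ is semisimple. What we add is the treatment of the centre of
$G$. The derivative at the base point need not vanish, but it is the derivative
of a real combination of characters. That combination lies in a fixed rational
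polytope $Q$, whose vertices give the sections $s_j$. The polytope $Q$ plays the
role of the Weyl-fixed part of the moment polytope in \cite{Del,LZ}, but we
define it directly by orders of vanishing.

We also give a short proof of the toric criterion \cite[Theorem 1.4]{LZ}, for
any polarization. Let $(M,L)$ be a polarized toric manifold with compact torus
$T$ and character lattice $\fM$. Write its polytope as $P=\bigcap_A\{l_A\ge0\}$,
where the linear parts of the affine functions $l_A$ are the primitive inner
normals of the facets. For $x\in P$ set
\begin{equation}\label{t}
t(x)=\frac1{\max_Al_A(x)}.
\end{equation}
When $L=K_M^{-1}$ we have $l_A(0)=1$, so that
$t(x)=\sup\{t\in(0,1)\mid \frac t{t-1}x\in P\}$, which is the function used in
\cite{LZ}.

\begin{theo}\label{toric}
For $m,k\in\mathbb N_+$ the following are equivalent:
\begin{enumerate}
\item $\alpha^T_{ml,k}(M,L)=\alpha^T_{m,k}(M,L)$ for all $l\in\mathbb N_+$;
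\item $\alpha^T_{m,k}(M,L)=\alpha^T(M,L)$;
\item some face $\mathcal F$ of $P$ satisfies
$t|_{\mathcal F}\equiv\alpha^T(M,L)$ and $\#(\mathcal F\cap\frac1m\fM)\ge k$.
\end{enumerate}
If they fail, then $\alpha^T_{m,k}(M,L)>\alpha^T(M,L)$.
\end{theo}

The word ``facet'' in \cite[Theorem 1.4]{LZ} has to be read as ``face'', as was
noted in \cite{JR}. The formula of \cite[Theorem 3.3]{LZ} for
$\alpha^\Pi_{m,k}$ with general $k$ is neither used nor reproved here.

Section \ref{sec2} contains the lower bound for potentials, and the proof of
Theorem \ref{main} is completed in Section \ref{sec-proof}. Nothing after that
point is needed for it. We evaluate the invariants in Section \ref{sec-value},
prove Theorem \ref{toric} in Section \ref{sec4}, and give two examples in
Section \ref{sec5}. The Appendix proves a known lemma used in the evaluation.

\section{K\"ahler potentials on $G$-group compactifications}\label{sec2}

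Let $(M,L)$ be a polarized compactification of $G$, and let $h$ be
$\KK$-invariant. Write $\mathfrak k$ for the Lie algebra of $K$, put
$\mathfrak p=\sqrt{-1}\,\mathfrak k$, and fix a norm on $\mathfrak p$. We use
two standard facts. The first is the polar decomposition: the map
$(\kappa,\xi)\mapsto \kappa\exp\xi$ is a diffeomorphism
$K\times\mathfrak p\to G$. The second is that there is a constant $C_1$ such that
\begin{equation}\label{green}
\int_M(\varphi-\sup_M\varphi)\,\omega^n\ge-C_1
\end{equation}
for all K\"ahler potentials $\varphi$. This is Green's formula at a maximum
point of $\varphi$; see \cite{T87} or \cite[Lemma 1]{Don}.

\subsection{Semi-invariant sections}

Choose a unit vector $v$ in the fibre $L_e$ over the identity, and trivialize
$L|_G$ by $s_0(g)=(g,e)\cdot v$. This is a rational section of
$L$.\footnote{Finite-dimensional holomorphic representations of $G$ are
algebraic. Hence the Kodaira embeddings make the action algebraic, and for
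$s\in H^0(M,L^m)$ the matrix coefficient $s/s_0^m$ is a regular function on
$G$.} The diagonal of $G\times G$ acts on $L_e$ by a character $\theta$, so
\[
(g_1,g_2)\cdot s_0(g)=\theta(g_2)\,s_0(g_1gg_2^{-1}).
\]
Thus $s_0$ is an eigenvector of $G\times G$. Since $|\theta|=1$ on $K$, the
function $|s_0|$ is $\KK$-invariant.

Let $\chi_1,\dots,\chi_d$ be a basis of the lattice
$\fM=\mathrm{Hom}(G,\mathbb C^*)$, and identify $\fM$ with
$\mathbb Z^d\subseteq\mathbb R^d$. For $z\in\mathbb R^d$ define a function on
$G$ by
\[
\varphi_z=\log|s_0|^2+\sum_{i=1}^dz^i\log|\chi_i|^2 .
\]
It is $\KK$-invariant, it depends affinely on $z$, and it satisfies
$\varphi_z(e)=0$ and $\ddbar\varphi_z=-\omega$. Let $D_A$ be the finitely many
prime divisors contained in $M\setminus G$, and put
\[
l_A(z)=\ord_{D_A}s_0+\sum_{i=1}^dz^i\ord_{D_A}\chi_i,\qquad
Q=\{z\in\mathbb R^d\mid l_A(z)\ge0\text{ for all }A\}.
\]

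\begin{lem}\label{polytope}
\begin{enumerate}
\item $Q$ is the convex hull of finitely many rational points.
\item If $\varphi_z$ is bounded above on $G$, then $z\in Q$.
\item If $z\in Q\cap\frac1m\fM$, then $s_{m,z}=s_0^m\prod_i\chi_i^{mz^i}$ spans
a $\KK$-invariant line in $H^0(M,L^m)$, and $|s_{m,z}|^2=e^{m\varphi_z}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $l_A$ have integer coefficients, so it suffices to show that $Q$ is
bounded. Otherwise its recession cone contains a nonzero lattice point. This is
a nonconstant character with no poles on the compact manifold $M$, which is
impossible.

(2) Near a general point of $D_A=\{w=0\}$ we have
$\varphi_z=l_A(z)\log|w|^2+O(1)$.

(3) The rational section $s_{m,z}$ is an eigenvector of $G\times G$. Its divisor
$m\sum_Al_A(z)D_A$ is effective, so it is holomorphic.
\end{proof}

\subsection{A lower bound for $\KK$-invariant potentials}

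\begin{prop}\label{key}
There is a constant $C$ with the following property. For every $\KK$-invariant
K\"ahler potential $\varphi$ there is a point $z\in Q$ such that
\[
\varphi-\sup_M\varphi\ge\varphi_z-C\quad\text{on }G.
\]
\end{prop}

\begin{proof}
Assume that $\sup_M\varphi=0$. For any $z\in\mathbb R^d$, the function
$u_z=\varphi-\varphi_z$ is plurisubharmonic and $\KK$-invariant on $G$, and
$u_z(e)=\varphi(e)$. For $\xi\in\mathfrak p$, the function
$\zeta\mapsto u_z(\exp\zeta\xi)$ is therefore subharmonic on $\mathbb C$ and
independent of $\mathrm{Im}\,\zeta$. This gives the well-known fact
(cf.\ \cite{AL}) that
\begin{equation}\label{convex}
\tau\mapsto u_z(\exp\tau\xi)\ \text{ is convex on }\mathbb R.
\end{equation}

\emph{Step 1: the choice of $z$.} Since $u_0$ is invariant under conjugation by
$K$, the linear form $(du_0)_e|_{\mathfrak p}$ vanishes on
$[\mathfrak k,\mathfrak p]=\sqrt{-1}[\mathfrak k,\mathfrak k]$. The $\chi_i$ are
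coordinates on the torus $G/[G,G]$, so the forms $(d\log|\chi_i|^2)_e$ are a
basis of the dual of $\mathfrak p/[\mathfrak k,\mathfrak p]$. Hence there is a
$z\in\mathbb R^d$ with $(du_z)_e|_{\mathfrak p}=0$. By \eqref{convex},
$u_z\ge u_z(e)$ on $\exp\mathfrak p$, and so on $G=K\exp\mathfrak p$. That is,
\[
\varphi\ge\varphi_z+\varphi(e)\quad\text{on }G.
\]
In particular $\varphi_z$ is bounded above, and $z\in Q$ by Lemma
\ref{polytope}(2).

\emph{Step 2: a uniform lower bound for $\varphi(e)$.} The set
$B=K\exp\{\xi\in\mathfrak p\mid |\xi|\le1\}$ has volume $V=\int_B\omega^n>0$.
As $\varphi\le0$, \eqref{green} gives $\int_B\varphi\,\omega^n\ge-C_1$. So
$\varphi(\exp\xi)\ge-C_1/V$ for some $\xi\in\mathfrak p$ with $|\xi|\le1$. Using
\eqref{convex} and $\varphi(\exp2\xi)\le0$, we get
\[
\varphi(e)=u_0(e)\ge2u_0(\exp\xi)-u_0(\exp2\xi)
\ge-\frac{2C_1}V-3\max_{\eta\in\mathfrak p,\,|\eta|\le2}|\varphi_0(\exp\eta)|.
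\]
The right-hand side does not depend on $\varphi$.
\end{proof}

Taking $\varphi=0$ shows in particular that $Q$ is not empty.

\section{Computation of $\alpha^{\KK}_{m,1}(M,L)$}\label{sec3}

We first recall the easy inequality, which is standard and holds on any
polarized manifold.

\begin{lem}\label{easy}
$\alpha^{\hat K}(M,L)\le\alpha^{\hat K}_{m,k}(M,L)$ for all $m$ and $k$.
\end{lem}

\begin{proof}
Let $\Pi$ be an invariant subspace. Then $b=b^\Pi$ is invariant, because
$\hat K$ acts unitarily on $\Pi$. For $\epsilon>0$ put
$\psi_\epsilon=\frac1m\log(b+\epsilon)$. Where $b>0$ we have
$\ddbar\log b\ge-m\omega$. As $x\mapsto\log(e^x+\epsilon)$ is convex and
increasing, it follows that
\[
\omega+\ddbar\psi_\epsilon\ge\frac\epsilon{b+\epsilon}\,\omega
\]
there, and on all of $M$ by continuity. So $\psi_\epsilon$ is an invariant
K\"ahler potential. For $0<\alpha<\alpha^{\hat K}(M,L)$ we obtain
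\[
\int_M(b+\epsilon)^{-\alpha/m}\omega^n\le
C_\alpha e^{-\alpha\sup\psi_\epsilon}\le C_\alpha(\sup b)^{-\alpha/m},
\]
with $C_\alpha$ independent of $\epsilon$. Letting $\epsilon\to0$ gives
$\alpha\le\alpha^\Pi_{m,k}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-proof}

Let $z_1,\dots,z_N$ be the vertices of $Q$, and choose $m_0$ so that all the
$m_0z_j$ lie in $\fM$. For $z\in Q$ put
\[
c(z)=\sup\Big\{\alpha\ \Big|\ \int_Ge^{-\alpha\varphi_z}\omega^n<\infty\Big\}.
\]
Since $\varphi_z$ is affine in $z$, we have $\varphi_z\ge\min_j\varphi_{z_j}$
for all $z\in Q$. So Proposition \ref{key} yields \eqref{key-intro} with
$s_j=s_{m_0,z_j}$. For $\alpha>0$ and every invariant K\"ahler potential
$\varphi$, it follows that
\[
\int_Me^{-\alpha(\varphi-\sup_M\varphi)}\omega^n\le
e^{\alpha C}\sum_{j=1}^N\int_Ge^{-\alpha\varphi_{z_j}}\omega^n .
\]
Hence $\alpha^{\KK}(M,L)\ge\min_jc(z_j)$. If $m=m_0l$, then by Lemma
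\ref{polytope}(3) each line $\Pi=\mathbb Cs_{m,z_j}$ is invariant and has
$\alpha^\Pi_{m,1}=c(z_j)$. Together with Lemma \ref{easy}, this gives
\begin{equation}\label{chain}
\min_jc(z_j)\le\alpha^{\KK}(M,L)\le\alpha^{\KK}_{m_0l,1}(M,L)\le\min_jc(z_j).
\end{equation}
Equality holds throughout, and the theorem is proved.\qed

\subsection{The value of the invariants}\label{sec-value}

The numbers $c(z)$ can be evaluated by the next lemma. Let $f_A$ be a defining
section of $D_A$, with a smooth Hermitian norm such that $|f_A|\le1$.

\begin{lem}\label{lc}
The pair $(M,\sum_AD_A)$ is log canonical. Equivalently, $\prod_A|f_A|^{-2c}$ is
integrable on $M$ for every $c<1$.
\end{lem}

This is clear if the boundary has normal crossings, as it does in Sections
\ref{sec4} and \ref{sec5}. The general case is contained in
\cite[Theorem 5.3]{AB}, and we prove it in the Appendix. Define $t$ on $Q$ by
\eqref{t}. The second formula below is that of \cite[Proposition 3.8]{LZ},
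written in terms of $Q$.

\begin{cor}\label{value}
We have $c(z)=t(z)$ for $z\in Q$. Moreover, for every $m\in\mathbb N_+$,
\[
\alpha^{\KK}_{m,1}(M,L)=\inf_{z\in Q\cap\frac1m\fM}t(z),\qquad
\alpha^{\KK}(M,L)=\min_{z\in Q}t(z).
\]
\end{cor}

\begin{proof}
On $G$ we have $\varphi_z=\sum_Al_A(z)\log|f_A|^2+O(1)$. If $\alpha l_A(z)\ge1$
for some $A$, then $e^{-\alpha\varphi_z}$ is not integrable near a general point
of $D_A$. Otherwise it is integrable by Lemma \ref{lc}. Thus $c=t$. The second
formula now follows from \eqref{chain}, since each $l_A$ attains its maximum at
a vertex.

For the first formula, let $s$ span an invariant line in $H^0(M,L^m)$. The
holomorphic function $s/s_0^m$ on $G$ is an eigenfunction for left translation
by $K$, hence by $G=K^{\mathbb C}$. So it is a multiple of a character. As $s$
has no poles, it is a multiple of $s_{m,z}$ for some $z\in Q\cap\frac1m\fM$.
Lemma \ref{polytope}(3) finishes the proof.
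\end{proof}

\section{The case of toric manifolds}\label{sec4}

Here $G=T^{\mathbb C}$, and $G\times G$ acts through
$(g_1,g_2)\mapsto g_1g_2^{-1}$. Then $Q=P$, with the same functions $l_A$. The
sections $s_{m,z}$, $z\in P\cap\frac1m\fM$, form a basis of $H^0(M,L^m)$ with
distinct weights, so every invariant subspace is spanned by some of them. We
drop $(M,L)$ from the notation.

\begin{proof}[Proof of Theorem \ref{toric}]
By Corollary \ref{value}, $\alpha^T=1/\mu$ with $\mu=\max_A\max_Pl_A$. Each set
$\mathcal F_A=P\cap\{l_A=\mu\}$ is either empty or a face on which
$t\equiv\alpha^T$. Conversely, if $t\equiv\alpha^T$ on a face, then a relative
interior point of that face lies in some $\mathcal F_A$, and hence the whole
face does. So (3) says that some $\mathcal F_A$ contains $k$ points of
$\frac1m\fM$.

Let $\Pi$ have basis $s_{m,x_1},\dots,s_{m,x_k}$, and put
$\bar x=\frac1k\sum_ix_i$. We have
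$\sum_ie^{m\varphi_{x_i}}\ge e^{m\varphi_{\bar x}}$, and every section in $\Pi$
vanishes along $D_A$ to order at least $m\min_il_A(x_i)$. Therefore
\begin{equation}\label{pinch}
t(\bar x)\le\alpha^\Pi_{m,k}\le\frac1{\min_il_A(x_i)}\quad\text{for every }A.
\end{equation}
If one $\mathcal F_A$ contains all the $x_i$, this gives
$\alpha^\Pi_{m,k}=\alpha^T$. If none does, then $l_A(\bar x)<\mu$ for all $A$,
and $\alpha^\Pi_{m,k}>\alpha^T$. There are only finitely many $\Pi$, so (2) and
(3) are equivalent, and $\alpha^T_{m,k}>\alpha^T$ when they fail. Condition (3)
passes from $m$ to $ml$, so it implies (1).

Finally, assume (1). Choose a vertex $p$ of a nonempty $\mathcal F_A$, and a
multiple $m_1$ of $m$ such that $P\cap\frac1{m_1}\fM$ contains $p$ and has $k$
distinct points $y_1,\dots,y_k$. For an integer $q\ge2$, the points
$x_i=p+\frac1q(y_i-p)$ lie in $P\cap\frac1{m_1q}\fM$ and satisfy
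$l_A(x_i)\ge(1-\frac1q)\mu$. By Lemma \ref{easy} and \eqref{pinch},
\[
\alpha^T\le\alpha^T_{m,k}=\alpha^T_{m_1q,k}\le\frac q{q-1}\,\alpha^T .
\]
Letting $q\to\infty$ gives (2).
\end{proof}

\section{Examples}\label{sec5}

In both examples $L=K_M^{-1}$. The first is one of the counterexamples of
\cite{LZ}. The second shows that Theorem \ref{main} does not extend to all large
$m$.

\begin{ex}
For $M=\mathbb{CP}^n$, the polytope is a simplex with $l_0+\dots+l_n=n+1$. So
$\mu=n+1$, and each $\mathcal F_A$ is a single vertex. When $k\ge2$, no $m$
satisfies the conditions of Theorem \ref{toric}. Hence Conjecture \ref{conj}
fails for $\hat K=T$ and $k\ge2$.
\end{ex}

\begin{ex}
Let $G=GL_2(\mathbb C)$, and let $M$ be the blow-up of
$\mathbb{CP}^4\supseteq\mathrm{Mat}_{2\times2}(\mathbb C)$ at the zero matrix.
The boundary consists of the strict transform $D_1$ of $\{\det=0\}$, the
exceptional divisor $D_2$, and the hyperplane at infinity $D_3$. Along these
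divisors the generator $\det$ of $\fM$ has orders $1,2,-2$, and the constant
$4$-vector field $\Theta$ on $\mathrm{Mat}_{2\times2}(\mathbb C)$ has orders
$0,-3,5$. Since $s_0$ is a multiple of $\det^2\cdot\,\Theta$, we get
\[
l_1=2+z,\qquad l_2=1+2z,\qquad l_3=1-2z,\qquad Q=[-\tfrac12,\tfrac12].
\]
Corollary \ref{value} gives $\alpha^{\KK}(M,L)=\frac25$ and
\[
\alpha^{\KK}_{m,1}(M,L)=\frac m{2m+\lfloor m/2\rfloor}=
\begin{cases}\frac25,& m\text{ even},\\[3pt]
\frac{2m}{5m-1},& m\text{ odd}.\end{cases}
\]
The even values agree with \cite[Example 5.2]{LZ}. Jin and Rubinstein \cite{JR}
pointed out that eventual constancy is not proved in \cite{LZ}. The odd values
show that for these invariants it can fail, even when $M$ is Fano and $k=1$.
\end{ex}

\section{Appendix: A proof of Lemma \ref{lc}}

We use the usual anticanonical section of a spherical variety
(cf.\ \cite{Br}). Put $D=\sum_AD_A$. By functorial resolution of singularities
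\cite[Chapter 3]{Kol}, the pair $(M,D)$ has a $G\times G$-equivariant log
resolution $\pi:\tilde M\to M$ which is an isomorphism over $G$. We must show
that
\begin{equation}\label{discrepancy}
\ord_EK_{\tilde M/M}-\ord_E\pi^*D\ge-1
\end{equation}
for every prime divisor $E\subseteq\tilde M\setminus G$. Such an $E$ is
invariant, since $G\times G$ is connected.

Let $B^\pm=T^{\mathbb C}U^\pm$ be opposite Borel subgroups of $G$. On the open
cell $U^-T^{\mathbb C}U^+$, use exponential coordinates $x_i$ on $U^-$ and $y_i$
on $U^+$, and a basis of characters $t_j$ of $T^{\mathbb C}$. The left action of
$B^-$ and the right action of $U^+$ give $n$ vector fields on $M$. Let
$\sigma\in H^0(M,K_M^{-1})$ be their wedge product. They are all tangent to each
$D_A$, so $\mathrm{div}\,\sigma\ge D$.

Haar measure on $U^\pm$ is Lebesgue measure in exponential coordinates. The
fields coming from $T^{\mathbb C}$ are $t_j\partial_{t_j}$ modulo the
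$\partial_{x_i}$. So, up to a nonzero constant, the rational $n$-form
$\Omega=\sigma^{-1}$ is
\[
\Omega=\Big(\prod_ix_iy_i\Big)\bigwedge_i\frac{dx_i}{x_i}\wedge
\bigwedge_j\frac{dt_j}{t_j}\wedge\bigwedge_i\frac{dy_i}{y_i}.
\]

The $x_i$ are rational functions on $G/B^+$. The restriction of $\ord_E$ to
$\mathbb C(G/B^+)$ is a $G$-invariant valuation. Its centre on the projective
homogeneous variety $G/B^+$ is invariant, hence is the whole variety, and so the
restriction is trivial. Thus $\ord_Ex_i=0$. The same argument with
$B^-\backslash G$ gives $\ord_Ey_i=0$. A wedge product of logarithmic
differentials has at most a simple pole along $E$. Therefore
\[
-1\le\ord_E\pi^*\Omega=\ord_EK_{\tilde M/M}-\ord_E\pi^*(\mathrm{div}\,\sigma)
\le\ord_EK_{\tilde M/M}-\ord_E\pi^*D,
\]
which is \eqref{discrepancy}.\qed

\end{document}
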